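\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lem}[theo]{Lemma}
\newtheorem{cor}[theo]{Corollary}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sp}{\mathbb{S}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\QED}{\hfill $\Box$}

\begin{document}

\title[Principal frequencies of convex spherical domains]
{Principal frequencies of convex spherical domains: sharp inradius bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

{\bf Abstract:} Let $\Omega$ be a convex domain of the unit sphere $\Sp^n$, $n\ge2$,
with inradius $\rho$. We prove that its first Dirichlet eigenvalue satisfies
\[
\lambda_1(\Omega)\ \ge\ \frac{\pi}{2\rho}\Bigl(\frac{\pi}{2\rho}+n-1\Bigr),
\]
with equality only for a lune. This is the sharp spherical form of the Hersch--Protter
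inequality. The lune also minimizes the Poincar\'e--Sobolev constants $\lambda_{p,q}$
with $q\le p$ and maximizes Brownian exit times, and the lens does the same among
intersections of congruent balls in each space form. As consequences we obtain sharp
bounds for the fundamental gap and for the persistence exponent of arbitrarily
correlated Brownian motions, and a short spectral proof of the zone theorem for zones
of equal width.

\section{Introduction}

Let $C\ne\R^{n+1}$, $n\ge 2$, be a non-empty open convex cone. We call
$\Omega=C\cap\Sp^n$ a \emph{convex domain} of the sphere. Write $\rho(\Omega)$ for the
radius of the largest cap contained in $\Omega$, and
$\lambda_1(\Omega)<\lambda_2(\Omega)\le\dots$ for the Dirichlet eigenvalues of the
Laplacian. The problem solved in this paper is to find
\begin{equation}\label{aim}
\inf\{\lambda_1(\Omega):\ \Omega\subset\Sp^n \text{ convex},\ \rho(\Omega)=\rho\}
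\end{equation}
and its minimizers, for every $n\ge2$ and $\rho\in(0,\pi/2]$.

The value of \eqref{aim} matters in probability. If
$\lambda_1(\Omega)=\nu_1(\nu_1+n-1)$ with $\nu_1>0$, then a Brownian motion started in
$C$ stays there up to time $T$ with probability of order $T^{-\nu_1/2}$; see
\cite{DeB,BS}. Hence \eqref{aim} gives the slowest possible decay of
\begin{equation}\label{aim2}
\PP\bigl(\forall_{t\in[0,T]}\ \forall_{i=1,\dots,m}\ B_i(t)>-1\bigr),\qquad T\to\infty,
\end{equation}
for correlated Brownian motions $B_i$ whose cone has a given inradius. The inradius
solves a quadratic program, whereas $\nu_1$ is known explicitly only for special cones.
The exponent $\nu_1$ also controls the fundamental gap, by a recent theorem of Lu, Seto
and Tuerkoen \cite{LST}.

In Euclidean space the corresponding question is classical. Hersch \cite{He} in the
plane, and Protter \cite{Pr} in higher dimensions, showed that
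$\lambda_1\ge\pi^2/(4\rho^2)$, the slab being extremal. The inequality extends to the
$p$-Laplacian \cite{Kaj,Br}. The slab is also extremal for the mean exit time \cite{Spe}
and for the distribution of the exit time \cite{BK,BLM,MH}.

On the sphere the standard inradius bounds come from Ricci curvature comparison, as
developed by Li and Yau \cite{LY} and Kasue \cite{Kas}. Kasue's theorem gives
\begin{equation}\label{kasue}
\lambda_1(\Omega)\ \ge\ \mu_n(\rho):=\inf_{y(0)=0}
\frac{\int_0^\rho y'(t)^2\cos^{n-1}t\,dt}{\int_0^\rho y(t)^2\cos^{n-1}t\,dt}.
\end{equation}
This bound uses a one-dimensional model, and it is not sharp for subdomains of $\Sp^n$.
Bounds of Faber--Krahn type, such as the one in \cite{RT}, involve the volume or a
weighted volume instead of the inradius. To our knowledge, the value of \eqref{aim} was
not known for any $\rho<\pi/2$, even when $n=2$.

We show that \eqref{aim} is attained exactly by the \emph{lune}, the intersection of
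two hemispheres that meet at the angle $2\rho$. The resulting bound exceeds
\eqref{kasue} by $(n-1)\pi/(2\rho)+O(1)$ as $\rho\to0$. We prove the same extremal
property for the $p$-Laplacian, for the torsional rigidity, for the heat content and for
exit times. The argument applies to intersections of congruent balls in all three space
forms, and we present it in that generality.

The proof compares $\Omega$ with a two-dimensional model. As in the Euclidean works
\cite{He,Pr,BLM,MH}, we first enlarge $\Omega$ to a domain circumscribed about its
inscribed ball. We cut this domain into one cell for each contact point, and we place a
rotated copy of the ground state of the lune on each cell. A monotonicity property of
that ground state gives the flux through every cut the correct sign. The method needs
$q\le p$. We make no claim for $q>p$; in Euclidean space that range is the subject of
\cite[Open problem 1]{Br}.

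{\it Outline of the paper:} Section 2 fixes notation and collects the standard facts that
we use. Section 3 concerns the extremal domains and their constants. The main results and
their consequences are stated in Section 4, and Section 5 contains the proofs.

\section{Notation and preliminaries}

Throughout, $n\ge2$ and $M$ is one of $\Sp^n$, $\R^n$, $\mathbb H^n$, with distance $d$.
Gradients, their scalar products and integrals over subsets of $M$ refer to the
Riemannian metric. We fix $R>0$, with $R\le\pi/2$ if $M=\Sp^n$, and we write $B(c,R)$ for
an open ball.

An \emph{$R$-convex domain} is the non-empty interior of the intersection of a non-empty
family of closed balls of radius $R$. For $0<\rho\le R$, the \emph{lens} $L_\rho$ is the
intersection of two open balls of radius $R$ whose centers are at distance $2(R-\rho)$.
Its inradius is $\rho$. For $M=\Sp^n$ and $R=\pi/2$, the $R$-convex domains are exactly
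the convex domains, and $L_\rho$ is the lune
\[
\Sp^n\cap\mathcal W_\rho,\qquad
\mathcal W_\rho=\{(x_0,\dots,x_n)\in\R^{n+1}:\ |x_1|\cos\rho<x_0\sin\rho\}.
\]

For $1<p<\infty$ and $1\le q\le p$ put
\[
\lambda_{p,q}(\Omega)=\inf\Bigl\{\int_\Omega|\nabla\varphi|^p:\
\varphi\in W^{1,p}_0(\Omega),\ \int_\Omega|\varphi|^q=1\Bigr\}.
\]
Thus $\lambda_{2,2}=\lambda_1$, and $1/\lambda_{2,1}$ is the torsional rigidity. An
$R$-convex domain is connected, bounded and Lipschitz, so the following standard facts
apply to it.

\begin{itemize}
\item[{\bf F1:}] There is exactly one non-negative minimizer $w$. It is positive in
$\Omega$ and is a weak solution of
$-\operatorname{div}(|\nabla w|^{p-2}\nabla w)=\lambda_{p,q}(\Omega)w^{q-1}$.
Uniqueness follows from the convexity of the energy in $w^q$, as in \cite{BeK}.
\item[{\bf F2:}] Extended by zero, $w$ is continuous on $M$. It is of class $C^1$ in
$\Omega$ and up to every smooth part of $\partial\Omega$; see \cite{To,Lie}.
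\item[{\bf F3:}] On a smooth part of $\partial\Omega$, the gradient $\nabla w$ is a
positive multiple of the inner normal. This is Hopf's lemma; see \cite{PS}.
\end{itemize}

Given $o\in M$, we identify $B(o,2R)$ with $\{z\in\R^n:|z|<2R\}$ by normal coordinates.
For coordinate vectors, $|z|$ and $z\cdot u$ denote the Euclidean norm and scalar
product. The group $O(n)$ acts by isometries of $M$.

Let $0<\rho<R$. For a unit vector $u\in\R^n$ put $c(u)=-(R-\rho)u$. The ball $B(c(u),R)$
contains $B(o,\rho)$, and their boundaries touch at $\rho u$. By the law of cosines,
\[
d(z,c(u))=D(|z|,\,z\cdot u),
\]
where $D(r,y)$ is continuous, and strictly increasing in $y\in[-r,r]$. Therefore
\begin{equation}\label{lens}
L(u):=B(c(u),R)\cap B(c(-u),R)=\{z:\ D(|z|,|z\cdot u|)<R\}
\end{equation}
is a congruent copy of $L_\rho$.

We call a function $F\ge0$ on $\{(r,y):0\le y\le r<2R\}$ a \emph{monotone profile} if it
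is non-increasing in $y$.

\section{The extremal domains and their constants}

We start with the value of the extremal constant on the sphere.

\begin{prop}\label{p.value}
Let $L_\rho\subset\Sp^n$ be a lune and put $\nu=\pi/(2\rho)$. Then
$\lambda_1(L_\rho)=\nu(\nu+n-1)$. Moreover, for fixed $n$,
\[
\lambda_1(L_\rho)-\mu_n(\rho)=(n-1)\nu+O(1),\qquad \rho\to0 .
\]
\end{prop}

For other exponents, and for general lenses, we do not use an explicit ground state. The
next proposition contains all that we need to know about it. Here $\tau_G$ denotes the
exit time from $G$ of Brownian motion on $M$, with generator $\frac12\Delta$.

\begin{prop}\label{p.mono}
Let $0<\rho<R$.

i) Let $w_u$ be the non-negative minimizer for $\lambda_{p,q}(L(u))$, extended by zero.
There is a monotone profile $F$ such that $w_u(z)=F(|z|,|z\cdot u|)$ for all unit
vectors $u$.

ii) For every $t>0$ there is a monotone profile $F_t$ such that
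$\PP_z(\tau_{L(u)}>t)=F_t(|z|,|z\cdot u|)$ for all unit vectors $u$.
\end{prop}

\section{Main Results}

\subsection{Principal frequencies}

\begin{theo}\label{t.main}
Let $\Omega\subset M$ be an $R$-convex domain with inradius $\rho$. Then for all
$1<p<\infty$ and $1\le q\le p$,
\[
\lambda_{p,q}(\Omega)\ \ge\ \lambda_{p,q}(L_\rho),
\]
with equality if and only if $\Omega$ is congruent to $L_\rho$.
\end{theo}

Take $M=\Sp^n$, $R=\pi/2$ and $p=q=2$. Together with Proposition \ref{p.value}, the
theorem then solves problem \eqref{aim}.

\begin{cor}\label{c.hersch}
Every convex domain $\Omega\subset\Sp^n$ with inradius $\rho$ satisfies
\[
\lambda_1(\Omega)\ \ge\ \frac{\pi}{2\rho}\Bigl(\frac{\pi}{2\rho}+n-1\Bigr),
\qquad\text{that is,}\qquad \nu_1\ \ge\ \frac{\pi}{2\rho}.
\]
Equality holds if and only if $\Omega$ is a lune.
\end{cor}

\subsection{Exit times}

\begin{theo}\label{t.exit}
Let $\Omega\subset M$ be an $R$-convex domain with inradius $\rho$. Let
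$\phi:[0,\infty)\to[0,\infty)$ be non-decreasing and left-continuous, with $\phi(0)=0$.
Then
\[
\sup_{x\in\Omega}\EE_x\phi(\tau_\Omega)\ \le\ \sup_{x\in L_\rho}\EE_x\phi(\tau_{L_\rho}),
\]
and for every $s\ge0$,
\[
\vol\{x\in\Omega:\ \EE_x\phi(\tau_\Omega)>s\}\ \le\
\vol\{x\in L_\rho:\ \EE_x\phi(\tau_{L_\rho})>s\}.
\]
\end{theo}

The choice $\phi=1_{(t,\infty)}$ shows that the lens has the largest heat content at
every time $t$. The choice $\phi(t)=t$ gives the counterpart of Sperb's inequality for
the maximum of the torsion function.

For Euclidean cones, the process may be observed on an arbitrary set of times.

\begin{theo}\label{t.cone}
Let $\Omega=C\cap\Sp^n$ be a convex domain with inradius $\rho$, let $o$ be the center of
a largest inscribed cap, and let $X$ be a standard Brownian motion in $\R^{n+1}$. Then
for every $a>0$ and every Borel set $\mathcal T\subset[0,\infty)$,
\[
\PP\bigl(\forall_{t\in\mathcal T}\ \ ao+X(t)\in C\bigr)\ \le\
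\PP\bigl(\forall_{t\in\mathcal T}\ \ ae_0+X(t)\in\mathcal W_\rho\bigr).
\]
\end{theo}

This covers Gaussian random walks. By conditioning on an independent subordinator, it
also covers isotropic stable processes.

\subsection{Consequences}

\begin{cor}\label{c.gap}
Every convex domain $\Omega\subset\Sp^n$ with inradius $\rho$ satisfies
\[
\lambda_2(\Omega)-\lambda_1(\Omega)\ \ge\ n+\frac{\pi}{\rho},\qquad
\lambda_2(\Omega)\ \ge\ \Bigl(\frac{\pi}{2\rho}+1\Bigr)\Bigl(\frac{\pi}{2\rho}+n\Bigr).
\]
In each inequality, equality holds if and only if $\Omega$ is a lune.
\end{cor}

\begin{cor}\label{c.pers}
Let $(B_1,\dots,B_m)$ be a Brownian motion whose covariance matrix $\Sigma$ has unit
diagonal, and suppose that
\[
\sigma^2:=\min\Bigl\{\mu^\top\Sigma\mu:\ \mu_i\ge0,\ \sum_{i=1}^m\mu_i=1\Bigr\}>0 .
\]
Then the probability \eqref{aim2} equals $T^{-\theta+o(1)}$ with
\[
\theta\ \ge\ \frac{\pi}{4\arcsin\sigma}.
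\]
Equality holds if and only if there are indices $i,j$ such that every $B_k$ is a linear
combination of $B_i$ and $B_j$ with non-negative coefficients.
\end{cor}

The last statement is not new. It is the case of equal widths in Fejes T\'oth's zone
conjecture, proved by Jiang and Polyanskii \cite{JP} and, by another method, by
Ortega-Moreno \cite{OM}. We include it because it follows from Corollary \ref{c.hersch}
in a few lines.

\begin{cor}\label{c.zone}
For any $m$ distinct great hyperspheres in $\Sp^n$ there is a point at distance at least
$\pi/(2m)$ from all of them. There is a point at a larger distance, unless they share an
$(n-2)$-sphere and are equally spaced around it.
\end{cor}

{\bf Remarks:} {\it a) For $q<p$ there is no analogue of Theorem \ref{t.main} for all
convex subsets of $\R^n$, since the infimum at fixed inradius is then zero
\cite[Proposition 6.1]{Br}.

b) For convex spherical domains, the case $s=0$ of Theorem \ref{t.exit} reduces to the
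inequality $\vol(\Omega)\le\vol(L_\rho)$ of Bezdek and Schneider \cite{BeS}.}

\section{Proofs}

If $\rho=R$, then $\Omega$ is a ball of radius $R$ and so is $L_\rho$. Theorems
\ref{t.main}, \ref{t.exit} and \ref{t.cone} are trivial in this case, so in their proofs
we assume that $\rho<R$.

We first give three lemmas. The first one is the usual reduction to a circumscribed
domain.

\begin{lem}\label{l.red}
Let $\Omega$ be $R$-convex with inradius $\rho<R$, and let $B(o,\rho)\subset\Omega$. In
normal coordinates at $o$, there are distinct unit vectors $u_1,\dots,u_k$, $k\ge2$,
whose convex hull contains $0$ and such that
\[
\Omega\subset K:=\bigcap_{i=1}^kB(c(u_i),R).
\]
\end{lem}

{\bf Proof:} Let $Z$ be the compact set of centers of closed balls of radius $R$ that
contain $\Omega$. For $0<s\le R$ we have $B(x,s)\subset\Omega$ if and only if
$\max_{c\in Z}d(x,c)\le R-s$. Hence $o$ minimizes $x\mapsto\max_{c\in Z}d(x,c)$, and the
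minimum is $R-\rho>0$.

The points of $Z$ farthest from $o$ have the form $c(u)$, where $u$ runs through a
compact set $U$ of unit vectors. Suppose that $0$ is not in the convex hull of $U$. Then
some direction makes an acute angle with $-u$ for every $u\in U$. Moving $o$ slightly in
that direction decreases the maximum, which is impossible. Carath\'eodory's theorem now
gives $u_1,\dots,u_k\in U$. \QED

\medskip
We keep these vectors fixed, and put
\[
h(z)=\max_{1\le i\le k}z\cdot u_i,\qquad Q_i=\{z:\ z\cdot u_i=h(z)\}.
\]
Since $0$ lies in the convex hull of the $u_i$, we have $h\ge0$. The sets $Q_i$ are
closed convex cones which cover $\R^n$ and overlap only in null sets. The vector $u_i$ is
an interior point of $Q_i$. By \eqref{lens},
\begin{equation}\label{cells}
K=\{z:\ D(|z|,h(z))<R\},\qquad K\cap Q_i=L(u_i)\cap Q_i .
\end{equation}
If $k=2$, then $u_2=-u_1$ and $K=L(u_1)$.

The argument for the second lemma goes back to Linhart \cite{Lin}; see also \cite{BeS}.

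\begin{lem}\label{l.lin}
Let $\omega$ be uniformly distributed on the unit sphere of $\R^n$, and let
$f:[0,1]\to\R$ be non-increasing. Then $\EE f(h(\omega))\le\EE f(|\omega_1|)$. The
inequality is strict if $k\ge3$ and $f$ is not constant on $(0,1)$.
\end{lem}

{\bf Proof:} For $\vartheta\in(0,\pi/2)$ let $\beta_i(\vartheta)$ be the proportion of the
sphere $\{\omega:\omega\cdot u_i=\cos\vartheta\}$ that lies in $Q_i$. Since $Q_i$ is a
convex cone containing $u_i$, the function $\beta_i$ is non-increasing. Put
$\beta=\frac12\sum_i\beta_i$ and $\Theta=\arccos|\omega_1|$. As $z\cdot u_i\ge0$ on
$Q_i$, we have
\[
\EE f(h(\omega))=\EE\bigl[f(\cos\Theta)\beta(\Theta)\bigr],\qquad \EE\beta(\Theta)=1 .
\]
The function $f(\cos\vartheta)$ is non-decreasing and $\beta$ is non-increasing. So
$f(\cos\Theta)$ and $\beta(\Theta)$ have non-positive covariance, which is the claim.

The variable $\Theta$ has a positive density on $(0,\pi/2)$, so the covariance is
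negative unless one of the two functions is constant there. Near $0$ we have $\beta=k/2$.
Since $\beta(\Theta)$ has mean $1$, the function $\beta$ is not constant when $k\ge3$.
\QED

\medskip
The third lemma turns a solution on the lens into a supersolution on $K$.

\begin{lem}\label{l.flux}
Let $1<p<\infty$ and let $F$ be a monotone profile. Suppose that each function
$w_i(z)=F(|z|,|z\cdot u_i|)$ is of class $C^1$ in $L(u_i)$, and is there a weak solution
of
\[
-\operatorname{div}(|\nabla w_i|^{p-2}\nabla w_i)=G(|z|,|z\cdot u_i|),
\]
with a right-hand side that is continuous in $L(u_i)$. Then $W(z)=F(|z|,h(z))$ is locally
Lipschitz in $K$, and
\begin{equation}\label{super}
\int_K|\nabla W|^{p-2}\ip{\nabla W}{\nabla\eta}\ \ge\ \int_KG(|z|,h(z))\,\eta
\end{equation}
for every Lipschitz function $\eta\ge0$ with compact support in $K$.
\end{lem}

{\bf Proof:} We have $W=w_i$ on $Q_i$. By \eqref{cells}, $W$ is therefore locally
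Lipschitz in $K$, and it suffices to prove \eqref{super} with $K\cap Q_i$ in place of
$K$. Fix $i$ and put
\[
V=|\nabla w_i|^{p-2}\nabla w_i,\qquad \ell_j(z)=z\cdot(u_i-u_j),\qquad
\ell=\min_{j\ne i}\ell_j .
\]
Then $Q_i=\{\ell\ge0\}$, and $V$ is continuous in $L(u_i)$. We claim that, for $j\ne i$,
\begin{equation}\label{sign}
\ip{V}{\nabla\ell_j}\le0\quad\text{on }K\cap Q_i\cap\{\ell_j=0\}.
\end{equation}

Let $z$ be such a point and let $e=u_i-u_j$. Then $z\cdot e=0$, $z\cdot u_i\ge0$ and
$e\cdot u_i>0$. Hence for small $s>0$,
\[
|z+se|=|z-se|,\qquad |(z+se)\cdot u_i|\ge|(z-se)\cdot u_i| .
\]
Since $F$ is a monotone profile, $w_i(z+se)\le w_i(z-se)$, and so
$\partial_ew_i(z)\le0$. The reflection in $e^\perp$ is an isometry which fixes $z$ and
changes the sign of $\ell_j$. Thus $\nabla\ell_j(z)$ is a multiple of $e$, and the
multiple is positive because $\partial_e\ell_j>0$. This proves \eqref{sign}.

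Put $\chi_\varepsilon=\min(1,\ell^+/\varepsilon)$. The function $\eta\chi_\varepsilon$ is
supported in $E=Q_i\cap\operatorname{supp}\eta$, which is a compact subset of $L(u_i)$ by
\eqref{cells}. Testing the equation for $w_i$ with this function gives
\begin{equation}\label{test}
\int\chi_\varepsilon\ip{V}{\nabla\eta}+\int\eta\ip{V}{\nabla\chi_\varepsilon}
=\int G(|z|,h(z))\,\eta\chi_\varepsilon .
\end{equation}
The gradient of $\chi_\varepsilon$ vanishes almost everywhere outside
$\{0<\ell<\varepsilon\}$, and this set meets $E$ in volume $O(\varepsilon)$. At almost
every point of it, $\nabla\chi_\varepsilon=\varepsilon^{-1}\nabla\ell_j$ for some $j$
with $0<\ell_j<\varepsilon$. By \eqref{sign} and compactness,
$\ip{V}{\nabla\ell_j}\le o(1)$ uniformly on $E\cap\{\ell_j\le\varepsilon\}$ as
$\varepsilon\to0$. So the second integral in \eqref{test} has non-positive upper limit.
Finally, $\chi_\varepsilon\to1_{Q_i}$ almost everywhere, and the lemma follows. \QED

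\subsection{Proof of Proposition \ref{p.value}}

The function $\operatorname{Re}(x_0+\mathrm ix_1)^\nu$ is harmonic, positive and
homogeneous of degree $\nu\ge1$ in $\mathcal W_\rho$, and it vanishes on the boundary.
Its restriction to the lune is a positive Dirichlet eigenfunction with eigenvalue
$\nu(\nu+n-1)$. This eigenvalue is therefore $\lambda_1(L_\rho)$.

The weight in \eqref{kasue} lies between $\cos^{n-1}\rho$ and $1$, and without the weight
the infimum is $\nu^2$. Hence $\mu_n(\rho)=\nu^2(1+O(\rho^2))=\nu^2+O(1)$. \QED

\subsection{Proof of Proposition \ref{p.mono}}

By {\bf F1}, we have $w_{gu}(gz)=w_u(z)$ for $g\in O(n)$, and $w_{-u}=w_u$. The survival
probabilities have the same symmetries. So the functions $F$ and $F_t$ exist, and only
their monotonicity needs a proof.

Let $u\ne\pm v$ be unit vectors, and put
\[
A=\{z:|z\cdot u|>|z\cdot v|\},\qquad A'=\{z:|z\cdot u|<|z\cdot v|\}.
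\]
By \eqref{lens},
\begin{equation}\label{incl}
L(u)\cap A\subset L(v),\qquad L(v)\cap A'\subset L(u).
\end{equation}
Since $n\ge2$, any numbers $0\le y'<y\le r$ can be written as $r=|z|$, $y=z\cdot u$ and
$y'=z\cdot v$. It is therefore enough to show that, on $A$, the function attached to $u$
does not exceed the function attached to $v$.

i) We use a variant of polarization, cf.\ \cite{BrS}, in which the half-space is replaced
by the double wedge $A$. Define
\[
\tilde w=w_u-(w_u-w_v)^+1_A+(w_v-w_u)^+1_{A'} .
\]
Thus $\tilde w=\min(w_u,w_v)$ on $A$ and $\tilde w=\max(w_u,w_v)$ on $A'$. The continuous
Sobolev function $w_u-w_v$ vanishes outside $A\cup A'$, and in particular on the
boundaries of these two open sets. Hence $\tilde w$ is continuous and belongs to
$W^{1,p}(M)$. By \eqref{incl} it vanishes outside $L(u)$, so
$\tilde w\in W^{1,p}_0(L(u))$.

Let $g$ be the reflection in $(u-v)^\perp$. It exchanges $A$ with $A'$ and $w_u$ with
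$w_v$. Consequently the unordered pairs $\{\tilde w,\tilde w\circ g\}$ and $\{w_u,w_v\}$
coincide at every point, and the corresponding pairs of gradients coincide almost
everywhere. As $g$ is an isometry,
\[
\int\tilde w^q=\int w_u^q,\qquad \int|\nabla\tilde w|^p=\int|\nabla w_u|^p .
\]
So $\tilde w$ is a non-negative minimizer, and $\tilde w=w_u$ by {\bf F1}. This means
that $w_u\le w_v$ on $A$.

ii) Start the Brownian motion at $z\in A$, and let $S=\min(t,\tau_A)$. If the path stays
in $L(u)$ during $[0,S]$, then it stays in $L(v)$ during $[0,S]$, by \eqref{lens}. If
moreover $S<t$, then its position at time $S$ satisfies $|z\cdot u|=|z\cdot v|$. From
such a point the two survival probabilities for the remaining time are equal. The strong
Markov property at $S$ gives $\PP_z(\tau_{L(u)}>t)\le\PP_z(\tau_{L(v)}>t)$. \QED

\subsection{Proof of Theorem \ref{t.main}}

Put $\Lambda=\lambda_{p,q}(L_\rho)$. Let $F$ be the profile from Proposition
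\ref{p.mono} i), and let $W(z)=F(|z|,h(z))$. By \eqref{cells}, {\bf F1} and {\bf F2}, the
function $W$ is continuous, and it is positive in $K$. Lemma \ref{l.flux} applies with
$G=\Lambda F^{q-1}$.

\medskip
{\bf Step 1. The inequality.}
Let $\varphi\ge0$ be Lipschitz with compact support in $\Omega$. Put
$\eta=\varphi^p/W^{p-1}$ and $\xi=(\varphi/W)\nabla W$. Picone's identity, see
\cite{AH}, reads
\begin{align*}
\mathcal R(\varphi)&:=|\nabla\varphi|^p-|\nabla W|^{p-2}\ip{\nabla W}{\nabla\eta}\\
&\phantom{:}=|\nabla\varphi|^p-|\xi|^p-p|\xi|^{p-2}\ip{\xi}{\nabla\varphi-\xi}.
\end{align*}
By strict convexity of $|\cdot|^p$, we have $\mathcal R(\varphi)\ge0$, with equality only
where $\nabla\varphi=\xi$. Inserting $\eta$ in \eqref{super}, we obtain
\begin{equation}\label{hardy}
\int|\nabla\varphi|^p\ \ge\ \Lambda\int W^{q-p}\varphi^p+\int\mathcal R(\varphi).
\end{equation}
By H\"older's inequality,
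\[
\int\varphi^q\le\Bigl(\int W^{q-p}\varphi^p\Bigr)^{q/p}
\Bigl(\int_\Omega W^q\Bigr)^{1-q/p}.
\]
The functions $\varphi$ considered here suffice to compute $\lambda_{p,q}(\Omega)$. Hence
\begin{equation}\label{bound}
\lambda_{p,q}(\Omega)\ \ge\ \Lambda\Bigl(\int_\Omega W^q\Bigr)^{-(p-q)/q}.
\end{equation}
Now apply Lemma \ref{l.lin} on each sphere $|z|=r$, with $f(c)=F(r,rc)^q$. This gives
\begin{equation}\label{mass}
\int_\Omega W^q\ \le\ \int_KW^q\ \le\ \int_{L(u_1)}w_{u_1}^q=1 .
\end{equation}
Thus $\lambda_{p,q}(\Omega)\ge\Lambda$.

In the remaining two steps we assume that $\lambda_{p,q}(\Omega)=\Lambda$, and we show
that $\Omega=K$ and $k=2$. Then $\Omega=L(u_1)$, as required.

\medskip
{\bf Step 2. Equality for $q<p$.}
By \eqref{bound}, both inequalities in \eqref{mass} are equalities. Since $W>0$ in $K$,
the open convex sets $\Omega\subset K$ have the same volume. So they coincide.

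We have $D(\rho,0)<D(\rho,\rho)=R$. Hence, for all $r$ slightly larger than $\rho$, the
function $c\mapsto F(r,rc)$ is positive near $c=0$ and vanishes near $c=1$. If $k\ge3$,
then Lemma \ref{l.lin} makes the second inequality in \eqref{mass} strict. Therefore
$k=2$.

\medskip
{\bf Step 3. Equality for $q=p$.}
Let $v$ be the non-negative minimizer for $\Omega$. By {\bf F2}, the function
$\varphi=(v-\varepsilon)^+$ is admissible in \eqref{hardy}. Letting $\varepsilon\to0$ and
using Fatou's lemma, we find that $\mathcal R(v)=0$ almost everywhere in $\Omega$. Thus
$\nabla(v/W)=0$, and $v$ is a positive multiple of $W$ in $\Omega$. As $v=0$ on
$\partial\Omega$ and $W>0$ in $K$, the boundary of $\Omega$ does not meet $K$. Since $K$
is connected, $\Omega=K$. In particular $W\in C^1(K)$.

Suppose that $k\ge3$. Choose $i\ne j$ for which $\gamma=u_i\cdot u_j$ is largest. Then
$-1<\gamma<1$, and
\[
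(u_i+u_j)\cdot u_l\le2\gamma<1+\gamma=(u_i+u_j)\cdot u_i=(u_i+u_j)\cdot u_j
\qquad(l\ne i,j).
\]
So the ray from $o$ in the direction $u_i+u_j$ lies in $Q_i\cap Q_j$. Each of these cones
is the closure of its interior, and $W\in C^1(K)$. Hence $\nabla w_{u_i}=\nabla w_{u_j}$
on the part of the ray inside $K$.

Let $z^*$ be the point where the ray leaves $K$. Then
$d(z^*,c(u_i))=d(z^*,c(u_j))=R$. Because $z^*\cdot u_i=z^*\cdot u_j>0$, the point $z^*$
lies in the open balls $B(c(-u_i),R)$ and $B(c(-u_j),R)$. So the boundaries of $L(u_i)$
and $L(u_j)$ are smooth near $z^*$. By {\bf F2} and {\bf F3}, they have the same inner
normal at $z^*$. The geodesic of length $R$ in that direction ends both at $c(u_i)$ and
at $c(u_j)$. This contradicts $u_i\ne u_j$, and hence $k=2$. \QED

\subsection{Proof of Theorem \ref{t.exit}}

Let $F_t$ be the profile from Proposition \ref{p.mono} ii), and put
$W(t,z)=F_t(|z|,h(z))$. The survival probability in a lens is smooth for $t>0$ and solves
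$\partial_tw=\frac12\Delta w$. Lemma \ref{l.flux} with $p=2$ and $G=-2\partial_tF_t$
therefore gives
\begin{equation}\label{parab}
\int\eta\,\partial_tW+\frac12\int\ip{\nabla W}{\nabla\eta}\ \ge\ 0
\end{equation}
for all $t>0$ and all Lipschitz $\eta\ge0$ with compact support in $K$.

Let $\Omega'$ be a smooth domain whose closure lies in $\Omega$, and let
$v(t,z)=\PP_z(\tau_{\Omega'}>t)$. The function $\eta=(v-W)^+$ is admissible in
\eqref{parab}. Combining \eqref{parab} with the heat equation for $v$, we get
\[
\frac{d}{dt}\int\eta^2=2\int\eta\,\partial_t(v-W)\le-\int|\nabla\eta|^2\le0 .
\]
In $\Omega'$ we have $0\le\eta\le1-W$, and $W\to1$ pointwise as $t\to0$. Hence
$\int\eta^2\to0$ as $t\to0$, and so $\eta\equiv0$. Letting $\Omega'$ increase to
$\Omega$, we obtain
\begin{equation}\label{pointwise}
\PP_z(\tau_\Omega>t)\ \le\ F_t(|z|,h(z)),\qquad z\in\Omega,\ t>0 .
\end{equation}

Write $\phi(s)=\kappa([0,s))$ for a measure $\kappa$, and put
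$\Phi=\int F_t\,\kappa(dt)$, where $F_0=\lim_{t\to0}F_t$. The function $\Phi$ takes
values in $[0,\infty]$ and is non-increasing in its second variable. By
\eqref{pointwise},
\[
\EE_z\phi(\tau_\Omega)\le\Phi(|z|,h(z)),\qquad
\EE_z\phi(\tau_{L(u)})=\Phi(|z|,|z\cdot u|).
\]
The first assertion follows at once. For the second one, apply Lemma \ref{l.lin} on each
sphere $|z|=r$, with $f(c)=1_{\{\Phi(r,rc)>s\}}$. \QED

\subsection{Proof of Theorem \ref{t.cone}}

We may assume that $o=e_0$, and we write $x=(x_0,x')\in\R\times\R^n$. In these
coordinates $c(u)=(\sin\rho,-u\cos\rho)$. Lemma \ref{l.red} shows that
\[
C\subset\{x:\ h(x')\cos\rho<x_0\sin\rho\}.
\]
Put $H(t)=h(X'(t))\ge0$. Apply Tanaka's formula for the maximum of two semimartingales
$k-1$ times; see \cite[Chapter VI]{RY}. This gives $H=\beta+J$, where $J$ is
non-decreasing with $J(0)=0$, and $\beta(t)=\int_0^tu_{I(s)}\cdot dX'(s)$ for an index
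$I(s)$ that is predictable with respect to $X'$. By L\'evy's theorem, $\beta$ is a
standard Brownian motion. It is independent of $X_0$.

For $s\le t$ we have $J(t)\ge J(s)\ge-\beta(s)$. Therefore
\[
H(t)\ \ge\ Y(t):=\beta(t)-\min_{s\le t}\beta(s).
\]
So $ae_0+X(t)\in C$ implies $Y(t)\cos\rho<(a+X_0(t))\sin\rho$. The process $(X_0,Y)$ has
the same law as $(X_0,|X_1|)$, and the claim follows. \QED

\subsection{Proof of Corollary \ref{c.gap}}

Theorem 1.1 of \cite{LST} states that $\lambda_2-\lambda_1\ge n+2\nu_1$ for every convex
domain of $\Sp^n$, with equality if and only if its diameter is $\pi$. Combine this with
Corollary \ref{c.hersch}, and note that lunes have diameter $\pi$. \QED

\subsection{Proof of Corollary \ref{c.pers}}

Write $B_i=X\cdot v_i$, where $X$ is a standard Brownian motion in $\R^{n+1}$, $n\ge2$,
and $v_1,\dots,v_m$ are unit vectors with Gram matrix $\Sigma$. Let
$C=\{x:\ x\cdot v_i>0\text{ for all }i\}$. By the minimax theorem,
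\[
\max_{|x|\le1}\min_ix\cdot v_i=\min_\mu\Bigl|\sum_i\mu_iv_i\Bigr|=\sigma .
\]
Hence $C\cap\Sp^n$ has inradius $\arcsin\sigma$. If $o$ attains the maximum, then
$\sigma\le o\cdot v_i\le1$ for all $i$. Consequently
\[
C-o\ \subset\ \{x:\ x\cdot v_i>-1\text{ for all }i\}\ \subset\ C-o/\sigma .
\]
For every $x\in C$, the probability that $x+X$ stays in $C$ up to time $T$ is asymptotic
to a positive multiple of $T^{-\nu_1/2}$; see \cite{DeB,BS}. Thus $\theta=\nu_1/2$, and
Corollary \ref{c.hersch} gives the bound.

Equality holds exactly when $C$ is an intersection of at most two half-spaces. This is
the case exactly when the dual cone, which is generated by $v_1,\dots,v_m$, is generated
by at most two of these vectors. \QED

\subsection{Proof of Corollary \ref{c.zone}}

Let $v_1,\dots,v_m$ be normals of the hyperspheres, and put $P(x)=\prod_ix\cdot v_i$. On
$\Sp^n$ the polynomial $P$ is a sum of spherical harmonics of degree at most $m$. The
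components $\Omega_j$ of $\{P\ne0\}$ are convex, and $P$ vanishes on their boundaries.
Hence
\[
\sum_j\lambda_1(\Omega_j)\int_{\Omega_j}P^2\ \le\ \int_{\Sp^n}|\nabla P|^2\ \le\
m(m+n-1)\sum_j\int_{\Omega_j}P^2 .
\]
Suppose that $\rho(\Omega_j)\le\pi/(2m)$ for all $j$. Then Corollary \ref{c.hersch} gives
$\lambda_1(\Omega_j)\ge m(m+n-1)$ for all $j$, and the display forces equality for all
$j$. So every $\Omega_j$ is a lune of inradius $\pi/(2m)$.

The edge of such a lune is an $(n-2)$-sphere on which no function $x\cdot v_i$ changes
sign. It therefore lies in all $m$ hyperspheres. Consecutive hyperspheres meet along it
at the angle $\pi/m$, which completes the proof. \QED

\end{document}
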